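\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the characterization of binary matroids with no $P_9$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Wu proved that the 3-connected binary matroids with no $P_9$-minor are the 3-connected regular matroids, the binary spikes, the starfishes, and sixteen minors of a matroid $Y_{16}$. We give a short proof that needs no computer search, no tables of extensions, and no decomposition theorem. The dual of $Y_{16}$ is $AG(4,2)$, and the dual of a starfish lies in a union of planes through a common line. One induction shows that, apart from regular matroids and spikes, the dual of each matroid in the class is spanned by such a configuration.
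\end{abstract}

\section{Introduction}

A matroid is {\it $N$-free} if none of its minors is isomorphic to $N$. Tutte \cite{tutte} showed that the binary matroids that are both $F_7$-free and $F_7^*$-free are the regular ones. Exact descriptions have since been found for several other classes defined by excluding small 3-connected binary matroids. This paper concerns the matroid $P_9$, which is represented over $GF(2)$ by
\[
\left[\begin{array}{c|ccccc}
 &0&1&1&1&1\\
I_4&1&0&1&1&1\\
 &1&1&0&1&0\\
 &1&1&1&1&0
\end{array}\right].
\]

For $r\ge3$, let $e_1,\dots,e_r$ be the unit vectors of $GF(2)^r$, let $t$ be their sum, and put $y_i=e_i+t$. These $2r+1$ vectors form the binary spike $Z_r$. Oxley \cite{oxley87} settled the case in which $P_9$ is excluded together with its dual.

\begin{theorem}\label{oxley}
The 3-connected non-regular binary matroids that are both $P_9$-free and $P_9^*$-free are $F_7$, $F_7^*$, and $Z_r$, $Z_r^*$, $Z_r\del y_r$, $Z_r\del t$ for $r\ge4$.
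\end{theorem}

Two more families appear when only $P_9$ is excluded. Let $G$ be a simple 3-connected graph obtained from $K_{3,n}$ ($n\ge2$) by adding at most three edges inside the color class of size three. The stars of the $n$ vertices of the other class are disjoint triangles of $M^*(G)$. A {\it starfish} is the result of choosing at least one of these triangles and 3-summing a copy of $F_7$ onto each chosen one. (See the remark after Lemma \ref{starfish} on the choice of triangles.) The matroid $Y_{16}$ is represented by $[I_{11}\,|\,D]$, where the rows of $D$ are the eleven vectors of $GF(2)^5$ of weight three or five. We give a new proof of the following theorem of Ding and Wu \cite{dingwu}.

\begin{theorem}\label{main}
A binary matroid $M$ is 3-connected and $P_9$-free if and only if it is
\begin{enumerate}
\item[(i)] an internally 4-connected non-regular minor of $Y_{16}$; or
\item[(ii)] a 3-connected regular matroid; or
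\item[(iii)] one of $Z_r$, $Z_r^*$, $Z_r\del y_r$, $Z_r\del t$ with $r\ge4$; or
\item[(iv)] a starfish.
\end{enumerate}
Up to isomorphism, there are exactly $16$ matroids of type (i).
\end{theorem}

Ding and Wu find the internally 4-connected members by a computer search that starts from a theorem of Zhou \cite{zhou}. They then analyze 3-sums, using Seymour's decomposition of regular matroids \cite{seymour} and several results on rooted minors. Kingan \cite{kingan-app,kingan-growth,kingan-monarch} independently characterized the dual class. Her proof in \cite{kingan-growth} uses the Strong Splitter Theorem of Kingan and Lemos \cite{kinganlemos}, tables of extensions and coextensions of small matroids, and inductions on explicit matrices.

The only substantial results used here are Seymour's Splitter Theorem and Tutte's excluded minors for regularity. In particular, Theorem \ref{oxley} is not assumed. Like Kingan, we work in the dual, and the largest of the ``books'' defined below correspond to her matroids $\Omega_r$. Growing spikes by the Splitter Theorem goes back to Oxley \cite{oxley87}, and the way a triad is produced in our induction is the idea behind \cite{kinganlemos}. The saving comes from asking only for a {\it spanning} book, and from contracting an element that leaves a non-affine matroid. With these two choices, the sporadic matroids need no separate treatment in the induction. Section 2 describes the listed matroids in coordinates, and Section 3 shows that the list is complete.

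Undefined terms are as in \cite{oxley}. All matroids below are binary. We regard a simple matroid of rank $r$ as a spanning set of nonzero vectors, or {\it points}, in an $r$-dimensional space $V$ over $GF(2)$. Contracting $x$ amounts to passing to $V/\spn{x}$. A {\it line} is a 2-dimensional subspace and a {\it plane} is a 3-dimensional one. The {\it cocycles} are the supports of linear functionals on the ground set. They are closed under symmetric difference, they meet every circuit in an even number of elements, and the minimal nonempty ones are the cocircuits. A matroid is {\it affine} if its ground set is a cocycle; it then has no triangle. A 3-connected matroid is {\it internally 4-connected} if it has no 3-separation with at least four elements on each side.

\section{Describing spikes, starfishes, and minors of $Y_{16}$}

We use the following elementary fact, in two mutually dual forms (see \cite[Section 8.2]{oxley}).

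\begin{lemma}\label{conn}
Let $N$ be a 3-connected matroid with at least four elements.

(i) A simple matroid having $N$ as a spanning restriction is 3-connected.

(ii) If $K/e=N$ and $e$ is not a loop, then either $K$ is 3-connected or $e$ is in a cocircuit of $K$ of size at most two.
\end{lemma}

By a {\it spike} we mean $Z_3\cong F_7$, or a matroid isomorphic to $Z_r\del X$ with $r\ge4$ and $X\subseteq\{t,y_r\}$. It is well known that spikes are 3-connected and non-regular, that $Z_r\del t$ and $Z_r\del y_r$ are self-dual, and that $Z_r\del\{t,y_r\}\cong Z_{r-1}^*$ (see \cite{oxley87}). So the spikes are the matroids listed in Theorem \ref{oxley}, and they are closed under duality.

In $GF(2)^4$ the vectors of even weight form a plane. Inspecting the representations above and changing basis, we obtain the following descriptions in rank four.
\begin{itemize}
\item Any seven points off a plane form $F_7^*$.
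\item The spikes are the sets with at least seven points off some plane and at most one point in it.
\item Any seven points off a plane, with any two points in it, form $P_9$.
\end{itemize}

All the $P_9^*$-minors we need come from one pattern. Let $L$ be a line and let $q,x,y$ be independent modulo $L$. We call $(L;q,x,y)$ an {\it obstruction} in $K$ if $K$ contains all of $q+L$, a pair of points of $x+L$, a pair of points of $y+L$, and a point of $x+y+L$, where the two pairs have different sums.

\begin{lemma}\label{obstruction}
A matroid with an obstruction has a $P_9^*$-restriction. Moreover, $P_9^*$ has a triangle.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the sums of the two pairs. They span $L$, so every vector of $x+y+L$ is the sum of one point from each pair. We may therefore assume that the pairs are $\{x,x+a\}$ and $\{y,y+b\}$ and that the last point is $x+y$. Write $q+a$, $q+b$, $q+a+b$, $x+y$ as columns with respect to the basis $q,x,x+a,y,y+b$. The rows of the resulting matrix are
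\[1110,\quad 1011,\quad 1010,\quad 0111,\quad 0110.\]
Together with the four unit vectors, these rows represent the dual of our nine points. Seven of the vectors have odd weight and two have even weight, so this dual is $P_9$. The triangle is $\{x,y,x+y\}$.
\end{proof}

Let $L$ be a line and let $v_1,\dots,v_n$ ($n\ge2$) be independent modulo $L$. A {\it book} with {\it axis} $L$ is a set of points $S\cup A_1\cup\dots\cup A_n$ such that
\[S\subseteq L,\qquad A_i\subseteq v_i+L,\qquad |A_i|\ge3\quad(1\le i\le n),\]
and at least one $A_i$ is {\it full}, that is, equal to $v_i+L$. The sets $A_i$ are the {\it pages}, and the possibly empty set $S$ is the {\it spine}. The book has rank $n+2$. Each page is a cocycle, so the union of the pages is affine. Each page contains a pair with any prescribed nonzero sum in $L$.

A {\it spanning book} of $K$ is a restriction of $K$ that is a book of rank $r(K)$. In rank four, the two pages of a book lie off the plane $L+\spn{v_1+v_2}$. Conversely, seven or eight points off a plane $H$ form a book, and any line in $H$ serves as its axis.

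\begin{lemma}\label{starfish}
(i) A simple matroid with a spanning book is 3-connected and non-regular.

(ii) A 3-connected non-regular matroid of rank $r\ge4$ that lies in the union of a line $L$ and $r-2$ other cosets of $L$ is a book.

(iii) The duals of the starfishes are precisely the books, except for those with two pages and at most one spine point, which are spikes.
\end{lemma}

\begin{proof}
Let $L=\spn{a,b}$. Label the color classes of $K_{3,n}$ by $0,a,b$ and by $v_1,\dots,v_n$, and represent each edge by the sum of its ends. The star of $v_i$ becomes $\{v_i,v_i+a,v_i+b\}$, and edges added inside the first class become points of $L$. Any three points of a coset of $L$ have this form for a suitable $v_i$. Hence the books are exactly the matroids obtained from these graphic matroids by {\it filling} at least one of the $n$ stars, that is, by adding the fourth point of its coset.

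A full page and three points of another page form $F_7^*$, which spans the book if $n=2$. If $n\ge3$, the book is spanned by $M(K_{3,n})$. So (i) follows from Lemma \ref{conn}(i).

In (ii), the $r-2$ cosets must be a basis of $V/L$, and each meets the matroid in a nonempty cocycle. Each therefore contains at least three of its points. Some coset is full, since the matroid is not graphic.

For (iii), the graph is 3-connected unless $n=2$ and at most one edge is added. So it is enough to show that filling a star is dual to 3-summing with $F_7$. Let $K\subseteq V$ be obtained by filling some of the stars, possibly none, and let $T$ be an unfilled star. In $V\oplus\spn{v}$, put $Q=v+L$. Then $T\cup Q$ is a copy of $F_7^*$ with triad $T$; let $F$ be its dual. The cycles of $K^*\oplus_3F$ are the sets $C\triangle C'$, where $C$ and $C'$ are cocycles of $K$ and $F^*$ that agree on $T$. The spans of $K$ and $F^*$ meet in $\spn{T}$, so functionals on them that agree on $T$ have a common extension. Thus the sets $C\triangle C'$ are exactly the cocycles of $(E(K)-T)\cup Q$. This matroid is isomorphic to $K$ with $T$ filled.
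\end{proof}

\noindent{\bf Remark.} The wording in the arXiv version of \cite{dingwu} allows any disjoint triangles of $M^*(G)$ in a starfish. Up to symmetry, this adds one possibility: $G$ is $K_{3,3}$ plus an edge, and the triangle is the star of the third vertex in the class containing that edge. That choice has to be excluded. Indeed, on exchanging the color classes in the representation above, we see that the filled star, the other two stars of its class, and the added edge give an obstruction.

\medskip

The dual of $Y_{16}$ is represented by $[D^T\,|\,I_5]$, whose columns are all sixteen vectors of odd weight. Therefore
\[Y_{16}^*\cong AG(4,2).\]
Every simple affine matroid of rank five is a restriction of $AG(4,2)$. Contracting a point of $AG(4,2)$ gives $PG(3,2)$, so every simple matroid of rank at most four is also a minor of $Y_{16}^*$.

\begin{lemma}\label{free}
The matroid $Y_{16}$, all spikes, and all starfishes are $P_9$-free.
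\end{lemma}

\begin{proof}
A rank-5 minor of $AG(4,2)$ is a restriction, so it has no triangle and is not $P_9^*$.

The matroid $Z_r/t$ is graphic, and every other single-element contraction of $Z_r$ ($r\ge4$) simplifies to $Z_{r-1}$. As $P_9$ is simple and non-regular, a $P_9$-minor of a spike would be a restriction of $Z_4$. But $P_9$ has six triangles and $Z_4$ has four.

Let $B_n$ be the book with $n$ full pages and three spine points. Contracting a spine point gives a graphic matroid, and contracting any other point and simplifying gives $B_{n-1}$ ($n\ge3$). So a $P_9^*$-minor of a book would be a spanning restriction of $B_3$. It would meet each page in a nonempty cocycle, hence in at least three points. All nine of its points would then lie in the pages, and it would have no triangle. Now apply Lemma \ref{starfish}(iii).
\end{proof}

Call a simple matroid {\it exceptional} if it has a spanning book, is not itself a book, and either has rank four or is affine of rank five.

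\begin{lemma}\label{exceptional}
Every exceptional matroid is an internally 4-connected non-regular minor of $Y_{16}^*$. Up to isomorphism there are exactly $14$ of them.
\end{lemma}

\begin{proof}
Let $K$ be exceptional of rank $r$. We already know that $K$ is a 3-connected non-regular minor of $Y_{16}^*$. Suppose that $(X,Y)$ is a 3-separation with $|X|,|Y|\ge4$. Both sides have rank at least three and $r(X)+r(Y)=r+2\le7$, so we may assume that $r(X)=3$ and $r(Y)=r-1$. Then $L=\spn{X}\cap\spn{Y}$ is a line. The cocircuit $X-\spn{Y}$ consists of at least three points of one coset of $L$. If $r=4$, then $\spn{Y}$ is the union of $L$ and one other coset. If $r=5$, the functional that equals $1$ on $K$ is constant on those three points, so it vanishes on $L$. Hence only two cosets of $L$ in $\spn{Y}$ meet $K$. In both cases $K$ is a book by Lemma \ref{starfish}(ii), a contradiction.

For the count, let $\Pi$ be $PG(3,2)$ if $r=4$ and $AG(4,2)$ if $r=5$, and write $K=\Pi\del C$. If $r=4$, the plane missed by the pages of a spanning book contains at least three points of $K$, since otherwise an axis could be chosen through all of them. If $r=5$, then $K$ properly contains a book with at least ten points. In both cases $|C|\le5$.

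The 4-circuits of $\Pi$ are the cosets $v+L\subseteq\Pi$ with $L$ a line. So, by Lemma \ref{starfish}(ii), a restriction $\Pi\del C$ of rank $r$ with a spanning book is a book if and only if $C$ contains a 4-circuit. Thus our $C$ has no 4-circuit. It then has at most one circuit, since two triangles on five points have a 4-circuit as their symmetric difference.

If $r=5$, then $C$ has no odd circuit, so it is independent. This gives six choices up to linear automorphisms of $\Pi$, all contained in $\{e_1,\dots,e_5\}$. Each occurs, because $\Pi\del\{e_1,\dots,e_5\}$ has a spanning book with axis $\spn{e_1+e_2,e_1+e_3}$ and pages in the cosets of $e_4$, $e_5$ and $e_1+e_4+e_5$.

If $r=4$, then some plane contains all but at most one point of $C$, so $C$ is not a 5-circuit. Hence $C$ is independent, or is a triangle together with at most two coloops. This gives $5+3$ choices, all contained in $\{e_1,e_2,e_1+e_2,e_3,e_4\}$. Each occurs, because the complement of this set has seven points off $\spn{e_1,e_2,e_3}$.

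An isomorphism between two of these matroids is induced by a linear map, which preserves $\Pi$ and so matches their complements. The $14$ matroids are therefore pairwise non-isomorphic.
\end{proof}

\section{Characterizing 3-connected binary $P_9^*$-free matroids}

We need two classical results. The first is the Splitter Theorem \cite{seymour} (see also \cite[Chapter 12]{oxley}), in a case where wheels and whirls play no role. The second is its standard consequence \cite{seymour} when combined with Tutte's theorem \cite{tutte}.

\begin{theorem}\label{splitter}
Let $N$ be a 3-connected non-regular minor of a 3-connected binary matroid $K$. Then there is a sequence of 3-connected matroids, starting with a copy of $N$ and ending with $K$, in which each term after the first is a single-element extension or coextension of the one before.
\end{theorem}

\begin{theorem}\label{fano}
Every 3-connected non-regular binary matroid other than $F_7$ has an $F_7^*$-minor.
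\end{theorem}

We first determine which points can be added to a spike or to a book.

\begin{lemma}\label{spike-ext}
Let $K$ be simple, and let $K\del p$ be a spike of rank $r=r(K)$. If $K$ is not a spike, then $K$ has a $P_9$-minor, and if moreover $r\ge5$, then $K$ also has a $P_9^*$-minor.
\end{lemma}

\begin{proof}
No point can be added to $F_7$, so $r\ge4$. If $r=4$, then $K$ has at least seven points off a plane and, not being a spike, at least two in it. So it contains $P_9$.

Let $r\ge5$. Since $p\notin Z_r$, the vector $p$ has at least two zeros and at least two ones. Contracting $e_i$ erases the $i$th coordinate, so by passing to a minor we may assume that $r=5$, with $p$ retaining this property. All the $e_i$ are present, and at most one $y_i$ is absent. Permute the coordinates so that $p\in\{e_1+e_2,\ e_3+e_4+e_5\}$ and $y_2,y_4,y_5$ are present.

Contracting $e_5$ leaves at least seven vectors of odd weight, and turns $y_5$ and $p$ into distinct points of even weight. This gives $P_9$. Next, let $L=\spn{t,e_4+e_5}$. The coset $\{e_4,y_4,e_5,y_5\}$, the pairs $\{e_2,y_2\}$ and $\{e_3,p\}$, and the point $e_1$ show that $(L;e_4,e_2,e_3)$ is an obstruction. This gives $P_9^*$.
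\end{proof}

\begin{corollary}\label{spike}
A 3-connected $P_9^*$-free matroid $K$ is a spike if either

(i) $K/e$ is a spike for some element $e$; or

(ii) some minor of $K$ is a spike of rank at least five.
\end{corollary}

\begin{proof}
For (i), apply Lemma \ref{spike-ext} to the $P_9$-free matroid $K^*$. For (ii), take a sequence from the spike to $K$ as in Theorem \ref{splitter}. Each term in turn is a spike of rank at least five, by Lemma \ref{spike-ext} for an extension and by (i) for a coextension.
\end{proof}

\begin{lemma}\label{book-ext}
Let $K$ be a simple $P_9^*$-free matroid of rank at least five with a spanning book. Then $K$ is a book or is affine of rank five.
\end{lemma}

\begin{proof}
Let the spanning book have axis $L$ and pages $A_i\subseteq v_i+L$ ($1\le i\le n$), with $A_1$ full. For each point $p$ of $K$, define $I(p)$ by $p\in\sum_{i\in I(p)}v_i+L$. If $|I(p)|\le1$ for all $p$, then $K$ is a book.

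\medskip\noindent{\bf Claim.} {\it If $n=3$ and $|I(p)|\ge2$, then $|I(p)|=3$ and $K$ has no point in $L$.}\medskip

If $I(p)=\{2,3\}$, then $(L;v_1,v_2,v_3)$ is an obstruction. For the other cases we change the line. Write $L=\spn{a,b}$, taking $a\in E(K)$ if $K$ has a point in $L$. Choose pairs $\{u,u+b\}\subseteq A_2$ and $\{w,w+b\}\subseteq A_3$, and put $L'=\spn{b,u+w}$. Then $u,v_1,a$ are independent modulo $L'$, and
\begin{itemize}
\item $u+L'$ is the union of the two chosen pairs;
\item each of $v_1+L'$ and $v_1+a+L'$ contains a pair from $A_1$ with sum $b$;
\item $u+a+L'$ contains a point of $A_2$ and a point of $A_3$, whose sum is not $b$.
\end{itemize}
If $I(p)=\{1,2\}$, then $p\in x+u+a+L'$ for some $x\in\{v_1,v_1+a\}$, so $(L';u,x,u+a)$ is an obstruction. The case $I(p)=\{1,3\}$ is symmetric. Hence $I(p)=\{1,2,3\}$, and $p\in x+L'$ for some $x\in\{v_1,v_1+a\}$. This coset now contains three points of $K$, and so a pair whose sum is not $b$. If $a\in E(K)$, then $(L';u,x,x+a)$ is an obstruction. This proves the claim.

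\medskip
Suppose that $|I(p)|\ge2$ for some $p$. If $n=3$, the claim shows that $|I(p')|$ is odd for every point $p'$ of $K$, so $K$ is affine. If $n\ge4$, choose three indices that include $1$ and at least two members of $I(p)$. Contract one point from each of the other pages and simplify. The remaining points of those pages fall into $L$, so this minor contradicts the claim.
\end{proof}

The next theorem is the main step.

\begin{theorem}\label{spanning}
Every 3-connected non-regular $P_9^*$-free binary matroid is a spike or has a spanning book.
\end{theorem}

\begin{proof}
Let $K$ be a counterexample with as few elements as possible. By Theorem \ref{fano}, $K$ has an $F_7^*$-minor. Since $F_7^*$ is a book, $r(K)\ge5$.

\medskip\noindent{\bf Claim 1.} {\it No deletion $K\del g$ is both 3-connected and non-regular.}\medskip

By minimality, such a deletion would be a spike or have a spanning book. It has the same rank as $K$. So $K$ would be a spike by Corollary \ref{spike}(ii), or would have a spanning book.

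\medskip\noindent{\bf Claim 2.} {\it For some element $e$, the matroid $K/e$ is 3-connected, has a spanning book, and is not affine.}\medskip

Call $e$ {\it contractible} if $K/e$ is 3-connected and non-regular. Such an element exists by Theorem \ref{splitter} and Claim 1. For every contractible $e$, the matroid $K/e$ is not a spike, by Corollary \ref{spike}(i), and so it has a spanning book.

Suppose that $e$ is contractible and $K/e$ is affine. Its spanning book has at least three pages, since in rank four $K/e$ would be a spike. Fix a full page, and take a point $x$ in another page. As $K/e$ has no triangle, $K/\{e,x\}$ is simple, and the pages not containing $x$ form a spanning book of it. So $K/\{e,x\}$ is 3-connected and non-regular. Every cocircuit of $K/x$ is a cocircuit of $K$ and has at least three elements, so Lemma \ref{conn}(ii) shows that $x$ is contractible. If $K/x$ were also affine, then $E(K)-e$ and $E(K)-x$ would be cocycles of $K$. Their symmetric difference $\{e,x\}$ would be one too, which is impossible. So Claim 2 holds with $x$ in place of $e$.

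\medskip
Take $e$ as in Claim 2 and let $N=K/e$. We partition $E(N)$ into sets $A$ and $S$. If $r(N)\ge5$, then $N$ is a book by Lemma \ref{book-ext}; let $A$ be the union of its pages and $S$ its spine. If $r(N)=4$, choose a plane that misses at least seven points of $N$; let $A$ consist of the points off the plane and $S$ of those in it. In both cases $A$ is a spanning book of $N$ with empty spine, and any one or two points of $S$ lie on an axis of $A$.

Since $N$ is not affine, there is an element $g\in S$. By Lemma \ref{starfish}(i), $N\del g=(K\del g)/e$ is 3-connected and non-regular. By Claim 1, $K\del g$ is not 3-connected, so by Lemma \ref{conn}(ii) it has a cocircuit of size at most two containing $e$. As $K$ is 3-connected, it follows that $K$ has a triad $\{e,g,h\}$.

\medskip\noindent{\bf Case 1:} $h\in S$. In the representation of $K$, the elements outside the triad span a hyperplane $W$ of $V$. Projection onto $W$ along $e$ gives a representation of $N$. It fixes every point of $A$, and sends $g$ and $h$ to $g+e$ and $h+e$. So $A$ is a book in $K$ that spans $W$ and has axis $L=\spn{g+e,h+e}$. The triad lies in $e+L$. Adding it as a new page gives a spanning book of $K$, a contradiction.

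\medskip\noindent{\bf Case 2:} $h\in A$. In $N$, take an axis of $A$ through $g$. Choose a set $A'$ containing $h$ that consists of a full page and three points of another page. Let $K'=K|(A'\cup\{e,g\})$. Then $K'/e=N|(A'\cup g)$ is a spike of rank four. In this spike, $g$ lies in three triangles that pairwise meet only in $g$, so every cocycle containing $g$ has at least four elements.

Suppose that $e$ is in a cocircuit $C$ of $K'$ with $|C|\le2$. Then $C\triangle\{e,g,h\}$ is a nonempty cocycle of $K'/e$. Either it has at most two elements, or it has three and contains $g$. Both are impossible. By Lemma \ref{conn}(ii), $K'$ is therefore 3-connected. Now Corollary \ref{spike}(i) shows that $K'$ is a spike, of rank five, and Corollary \ref{spike}(ii) shows that $K$ is a spike. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The matroids in (i)--(iii) are 3-connected, and so are the starfishes, by Lemma \ref{starfish}. All are $P_9$-free, by Lemma \ref{free} and the fact that $P_9$ is not regular.

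Conversely, let $M$ be 3-connected, $P_9$-free, and non-regular. By Theorem \ref{spanning} and Lemma \ref{book-ext},
\begin{equation}\label{trichotomy}
\text{$M^*$ is a spike, a book, or an exceptional matroid.}
\end{equation}
If $M^*$ is a spike, then $M$ is of type (iii), or is $F_7$ or $F_7^*$, both of which are of type (i). If $M^*$ is a book and not a spike, then $M$ is a starfish by Lemma \ref{starfish}(iii). If $M^*$ is exceptional, then $M$ is of type (i) by Lemma \ref{exceptional}.

It remains to count the matroids $M$ of type (i). Each satisfies (\ref{trichotomy}). A spike or book with at least eight elements is not internally 4-connected, since $\{e_1,y_1,e_2,y_2\}$ or a full page, respectively, is a 4-element set that is both a circuit and a cocircuit. So the matroids of type (i) are $F_7$, $F_7^*$, and the duals of the $14$ exceptional matroids, which makes $16$ in all.
\end{proof}

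\end{document}
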